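\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\Aut}{\mathrm{Aut}}

\title{Sharp bounds on ranks of subgroups in \\ boundedly generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that a subgroup of index $n$ in a product of $m$ cyclic groups has rank at most $(m-1)\log_2(n)+m$, and that for every $m \geq 3$ this is best possible up to an additive constant depending on $m$. This replaces the bound $2m^2\sqrt{n\log(n)}+m$ of Shusterman. For a fixed boundedly generated group whose finite index subgroups have finite abelianization, we improve the bound to $O(\log(n)/\log\log(n))$, which is the exact order of growth whenever the group is infinite and residually finite.
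\end{abstract}

\section{Introduction}

A group $G$ is called $m$-\textbf{boundedly generated} when it is the setwise product of $m$ cyclic subgroups,
\begin{equation} \label{BGEq}
G = \langle g_1 \rangle \cdots \langle g_m \rangle,
\end{equation}
and \textbf{boundedly generated} when this holds for some $m$. The standard examples are arithmetic groups such as $\mathrm{SL}_3(\mathbb{Z})$ (see \cite{CK}) and finitely generated solvable groups of finite subgroup rank (see \cite{PS}). Here the rank $d(G)$ is the least size of a generating set, and the subgroup rank $\rk(G)$ is the supremum of the ranks of the finitely generated subgroups. We study the function
\begin{equation}
r_G(n) := \max\{d(L) : L \leq G, \ [G:L] \leq n\}.
\end{equation}

Shusterman proved in \cite{Sh} that a subgroup $L$ of index $n$ in an $m$-boundedly generated group contains a finite index subgroup of rank at most $m$. He deduced that $d(L) \leq 2m^2\sqrt{n\log(n)}+m$, and that $d(L) \leq m\log_2(n)+m$ if $L$ is normal, thereby settling a conjecture of Abert, Jaikin-Zapirain, and Nikolov on rank gradient. We begin by improving all three statements.

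\begin{theorem} \label{FirstThm}
Let $G$ be an $m$-boundedly generated group, and let $L \leq G$ be a subgroup of finite index $n$. Then there is a subgroup $U \leq L$ with $d(U) \leq m$ and $[G:U] \leq n^m$. Moreover,
\begin{equation} \label{FirstEq}
d(L) \leq (m-1)\log_2(n) + m.
\end{equation}
\end{theorem}

The proof is an elementary refinement of the covering argument in \cite{Sh}, where the bound on $[G:U]$ is $e^{O(m^2\sqrt{n\log(n)})}$. Another route to a logarithmic estimate would be to combine \cite{Sh} with a polynomial bound on the index of the normal core of $L$ (for bounds of this kind see \cite{PSh}, and for the related bound on subgroup growth see \cite{P}). We avoid the core altogether, and this gives the correct coefficient.

\begin{theorem} \label{SecondThm}
Let $m \geq 3$ and $n \geq 4^{m-1}$ be integers. Then there is an infinite residually finite $m$-boundedly generated group with a normal subgroup $L$ of index at most $n$ such that
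\begin{equation} \label{SecondEq}
d(L) \geq (m-1)\log_2(n) - 2(m-1)^2.
\end{equation}
\end{theorem}

For $m \geq 3$, the maximum of $r_G(n)$ over all $m$-boundedly generated groups is therefore $(m-1)\log_2(n) + O(m^2)$. The same examples show that the exponent $m$ in the bound on $[G:U]$ cannot be lowered. For $m \leq 2$ the maximum is bounded by an absolute constant (see Section \ref{SecLB}).

The groups in Theorem \ref{SecondThm} vary with $n$. For a single group, \cite{Sh} exhibits subgroups of $\mathrm{SL}_4(\mathbb{Z})$ whose ranks are at least of order $\log(n)/\log\log(n)$, leaving a gap between this and the logarithmic upper bound. Our last theorem closes the gap for groups with \textbf{FAb}, meaning that all finite index subgroups have finite abelianization. For instance, groups with Kazhdan's property (T) have FAb.

\begin{theorem} \label{ThirdThm}
Let $G$ be a boundedly generated group with FAb. Then there is a constant $C > 0$ such that for all $n \geq 3$,
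\begin{equation} \label{ThirdEq}
r_G(n) \leq C\frac{\log(n)}{\log\log(n)}.
\end{equation}
If $G$ is also infinite and residually finite, then $C$ can be chosen so that for all $n \geq 3$,
\begin{equation} \label{ThirdLowEq}
r_G(n) \geq \frac{1}{C} \cdot \frac{\log(n)}{\log\log(n)}.
\end{equation}
\end{theorem}

For \eqref{ThirdEq} it suffices that $G/K$ has FAb for some $K \lhd G$ of finite subgroup rank (see Corollary \ref{UpperCor}). We have not been able to decide whether \eqref{ThirdEq} holds for every boundedly generated group. The main obstacle is to bound the groups of field automorphisms in Lemmas \ref{NonabLem} and \ref{AffineLem} without FAb.

Bounds of the form \eqref{ThirdEq} were obtained for nonuniform higher rank lattices by Lubotzky and Slutsky, using their arithmetic structure (see \cite{LSl}). No such structure is assumed in Theorem \ref{ThirdThm}. Even the linearity of residually finite boundedly generated groups with FAb is the subject of a question of Bass (see \cite[Section 1]{PS}). We work instead with finite quotients, building on the work of Abert, Lubotzky, and Pyber \cite{ALP} and of Pyber and Segal \cite{PS}. Unlike the first two theorems, the third depends on the classification of finite simple groups.

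\section{Preliminaries}

We write $\Phi(X)$ for the Frattini subgroup of a finite group $X$, and $X^{(\infty)}$ for the last term of its derived series. The subgroup rank is subadditive in extensions and does not increase on passing to a section (a quotient of a subgroup). Landau's function $g(k)$, the largest order of an element of $S_k$, is nondecreasing and satisfies $\log(g(k)) = o(k)$.

If $U \leq L$ has finite index, and $N \lhd L$ is contained in $U$, then
\begin{equation} \label{RankEq}
d(L) \leq d(U) + \log_2([L:U]), \qquad d(L) \leq d(U) + d(L/N).
\end{equation}
For the first inequality, note that adjoining a new element to a subgroup at least halves its index. For the second, adjoin to $U$ lifts of generators of $L/N$.

The rest of this section is not needed for Theorems \ref{FirstThm} and \ref{SecondThm}. We shall use the following published results.

\begin{enumerate}
\item[(F1)] (\cite{ALP}) A boundedly generated linear group over a field of positive characteristic is virtually abelian.

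\item[(F2)] (\cite[Theorem 0.2]{LP}) For every $c$ there is a number $J(c)$ with the following property. A finite subgroup $\Gamma$ of $\GL_c$ over a field of characteristic $p>0$ has normal subgroups $\Gamma_3 \leq \Gamma_2 \leq \Gamma_1$ such that $[\Gamma:\Gamma_1] \leq J(c)$, the group $\Gamma_1/\Gamma_2$ is a direct product of simple groups of Lie type in characteristic $p$, the group $\Gamma_2/\Gamma_3$ is abelian of order prime to $p$, and $\Gamma_3$ is a $p$-group.

\item[(F3)] (\cite{LaS}) A nontrivial representation of a quasisimple group of Lie type in characteristic $\ell \geq 11$, over a field of another characteristic, has degree at least $(\ell-1)/2$.

\item[(F4)] (The classification; see \cite{GLS} and \cite{AG}) A nonabelian finite simple group $S$ is alternating, of Lie type, or one of finitely many others. Both $S$ and its Schur multiplier have rank at most $2$, so in particular $|\Aut(S)| \leq |S|^2$. The group $\mathrm{Out}(S)$ is solvable of derived length at most $3$. No $S$ is of Lie type in two different characteristics, one of which is at least $11$.

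\item[(F5)] (\cite[Lemma 5]{R}) The subgroup rank of a $p$-group of automorphisms of a finite abelian $p$-group $A$ is bounded in terms of $d(A)$ alone.
\end{enumerate}

\begin{proposition} \label{CountProp}
Let $G$ be an $m$-boundedly generated group, let $L \leq G$ have index $n$, and let $L/K$ be a finite quotient of $L$ whose elements have order at most $e$. Then $|L/K| \leq (ne)^m$.
\end{proposition}

\begin{proof}
Given $x,g \in G$, there is some $1 \leq r \leq n$ with $xg^rx^{-1} \in L$, and then some $1 \leq s \leq e$ with $xg^{rs}x^{-1} \in K$. So the cycles of $g$ on the right cosets of $K$ have length at most $ne$. By induction, $K\langle g_1 \rangle \cdots \langle g_i \rangle$ is a union of at most $(ne)^i$ cosets. Take $i=m$.
\end{proof}

The next proposition is of a standard kind (compare \cite[Section 2]{PS}).

\begin{proposition} \label{PRankProp}
Let $P$ be a $p$-subgroup of index at most $p^b$ in a finite $m$-boundedly generated group. Then $\rk(P)$ is bounded in terms of $m$ and $b$.
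\end{proposition}

\begin{proof}
Assume that $P \neq 1$. Let $s$ be the largest rank of a normal subgroup of $P$, and let $N \lhd P$ be maximal with $d(N) = s$. We claim that $C_P(N/\Phi(N)) = N$. Otherwise this centralizer contains some $x \notin N$ which is central modulo $N$. Then $\langle N,x \rangle \lhd P$, and $\langle N,x \rangle/\Phi(N)$ is abelian of rank at least $s$, contrary to the choice of $N$.

Hence $P/N$ is a $p$-subgroup of $\GL_s(\F_p)$, and the elements of $P/\Phi(N)$ have order at most $p^2s$. Proposition \ref{CountProp} gives $p^s \leq (p^{b+2}s)^m$, so $s \leq m(b+2+\log_2(s))$, and this bounds $s$. A maximal abelian normal subgroup $A$ of $P$ is its own centralizer and has rank at most $s$. Now apply (F5) to $P/A$.
\end{proof}

\begin{proposition} \label{GLProp}
Let $\ell$ be a prime. Then $\rk(\GL_c(\F_\ell))$ is bounded in terms of $c$. A nonabelian simple section of $\GL_c(\F_\ell)$ has order at most $J(c)$ or is of Lie type in characteristic $\ell$.
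\end{proposition}

\begin{proof}
Apply (F2) to a subgroup $\Gamma$. The second assertion is immediate. Since $|\Gamma| \leq \ell^{c^2}$, we have $d(\Gamma_3) \leq c^2$, and $\Gamma_1/\Gamma_2$ has at most $c^2$ simple factors. By the Schur--Zassenhaus theorem, $\Gamma_2/\Gamma_3$ is isomorphic to an abelian $\ell'$-subgroup of $\Gamma$. Such a subgroup is diagonalizable over $\Fb_\ell$, so its rank is at most $c$. Thus $d(\Gamma) \leq 3c^2 + c + \log_2(J(c))$.
\end{proof}

\begin{proposition} \label{LiftProp}
Let $B$ be a finite group, and let $F \lhd B$ be such that $B/F$ is perfect. Suppose that $B$ acts trivially on the factors of a series of normal subgroups of $B$ going from $1$ to $F$. Then $K := B^{(\infty)}$ satisfies $KF = B$ and $[K,F] = 1$, and $K$ lies in every subgroup $X \leq B$ with $XF = B$.
\end{proposition}

\begin{proof}
The stability group of a normal series is nilpotent, so $B/C_B(F)$ is nilpotent and $[K,F] = 1$. If $XF = B$, then $X^{(\infty)}F = B$ because $B/F$ is perfect. In particular $KF=B$, and $K = X^{(\infty)}(K \cap F)$. As $K \cap F$ is central in $K$, we get $K = K' \leq X$.
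\end{proof}

\section{Main lemma}

As in \cite[Lemma 3.1]{Sh}, we cover $G$ by cosets of subgroups of $L$ of rank at most $m$, and then apply a lemma of B.~H.~Neumann (see \cite{N}): in a covering of a group by $t$ cosets, one of the subgroups involved has index at most $t$. In \cite{Sh} all the exponents in \eqref{BGEq} are reduced modulo one large number. We reduce each exponent modulo the length of a single cycle on the cosets of $L$, chosen according to the previous remainders.

\begin{lemma} \label{MainLem}
Let $G$ be an $m$-boundedly generated group, and let $L \leq G$ have index $n$. Then $G$ is a union of at most $n^m$ sets of the form $\langle u_1 \rangle \cdots \langle u_m \rangle x$, with $u_1, \dots, u_m \in L$ and $x \in G$.
\end{lemma}

\begin{proof}
For $\vec{k} \in \{0, \dots, n-1\}^m$ put $x_0 := 1$ and $x_i := g_1^{k_1} \cdots g_i^{k_i}$. Let $r_i \leq n$ be the length of the cycle of $g_i$ through the coset $Lx_{i-1}$, so that
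\begin{equation} \label{uEq}
u_i := x_{i-1}g_i^{r_i}x_{i-1}^{-1} \in L.
\end{equation}
We show that the sets $\langle u_1 \rangle \cdots \langle u_m \rangle x_m$, one for each $\vec{k}$, cover $G$.

Let $g = g_1^{a_1} \cdots g_m^{a_m}$. Since $r_i$ depends only on $k_1, \dots, k_{i-1}$, we can choose $k_1, k_2, \dots, k_m$ in turn so that $a_i = q_ir_i + k_i$ with $q_i \in \mathbb{Z}$ and $0 \leq k_i < r_i$. Then
\begin{equation} \label{StepEq}
x_{i-1}g_i^{a_i} \stackrel{\eqref{uEq}}{=} u_i^{q_i}x_{i-1}g_i^{k_i} = u_i^{q_i}x_i.
\end{equation}
Using \eqref{StepEq} for $i = 1, \dots, m$ we arrive at $g = u_1^{q_1} \cdots u_m^{q_m}x_m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{FirstThm}]
By Lemma \ref{MainLem} and Neumann's lemma, one of the subgroups $U = \langle u_1, \dots, u_m \rangle \leq L$ has index at most $n^m$ in $G$. Then $[L:U] \leq n^{m-1}$, and \eqref{FirstEq} follows from \eqref{RankEq}.
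\end{proof}

Note that $L$ is the union of those sets in Lemma \ref{MainLem} for which $x \in L$. This recovers the known fact that $L$ is boundedly generated.

\section{Finite quotients} \label{SecFQ}

Throughout this section $G$ is an $m$-boundedly generated group with FAb. A quantity is called \emph{bounded} if it is bounded in terms of $G$ alone, and implied constants depend only on $G$. Finite index subgroups of $G$ are again boundedly generated with FAb. There are finitely many of each index, so the intersection $G(t)$ of the subgroups of index at most $t$ has finite index.

The first four lemmas describe the finite quotients of $G$ modulo their Fitting subgroups. They are close to the rigidity theorem and the structure theorem for the profinite completion in \cite{ALP}, and Lemma \ref{AffineLem} adapts the treatment of solvable groups in \cite[Section 2]{PS}. We prove them in the uniform form that we need.

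\begin{lemma} \label{RigidLem}
For every $a$ there is some $t$ such that, for every prime $p$, the group $G$ has at most $t$ inequivalent irreducible representations of degree $a$ over $\Fb_p$, and each can be realized over a field of order at most $p^t$.
\end{lemma}

\begin{proof}
By (F1) and FAb, every representation of $G$ over a field of positive characteristic has finite image, so its traces are algebraic over the prime field.

As $G$ is finitely generated, there are a finitely generated commutative ring $R$ and a homomorphism $\varphi \colon G \to \GL_a(R)$ such that every representation of degree $a$ over a field is obtained from $\varphi$ by mapping $R$ to that field. Each such map factors through one of the finitely many domains $A = R/\mathfrak{p}$ with $\mathfrak{p}$ a minimal prime.

Let $x \in A$ be the trace of an element of $G$. We claim that $x$ is algebraic over the prime field. If not, then $A$ has characteristic $0$ and $\mathbb{Z}[x]$ is a polynomial ring. By \cite[Proposition 5.23]{AM}, there is a nonzero $f \in \mathbb{Z}[x]$ such that every homomorphism from $\mathbb{Z}[x]$ to an algebraically closed field which does not kill $f$ extends to $A$. For a prime $p \nmid f$ this applies to $\mathbb{Z}[x] \to \overline{\F_p(x)}$. We obtain a representation in characteristic $p$ with a transcendental trace, a contradiction.

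The fraction field of $A$ is finitely generated, so the traces generate a subring $A_0$ of an extension of the prime field of some finite degree $t_A$. For every $p$ we have $\dim_{\F_p}(A_0/pA_0) \leq t_A$. So there are at most $t_A$ homomorphisms $A_0 \to \Fb_p$, and their images are fields of order at most $p^{t_A}$. An irreducible representation over $\Fb_p$ with finite image is determined by its traces and can be realized over the field they generate. Take $t := \sum_A t_A$.
\end{proof}

\begin{lemma} \label{NonabLem}
There is a constant $c_1$ such that, for every nonabelian chief factor $V$ of a finite quotient of $G$, the group $H := G/C_G(V)$ embeds in $\GL_{c_1}(\F_\ell)$ for some prime $\ell$.
\end{lemma}

\begin{proof}
Write $V = S^k$ with $S$ simple, so that $V \leq H \leq \Aut(S) \wr S_k$. Proposition \ref{CountProp} gives $|S|^k \leq (g(k)|S|^2)^m$. Hence $k \leq 2m + m\log_{60}(g(k))$, and $k$ is at most some constant $k_0$.

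The stabilizer in $G$ of a simple factor has index $k$, and induces on it a group of automorphisms containing $S$. If $e$ is the largest order of an element of $\Aut(S)$, then by Proposition \ref{CountProp},
\begin{equation} \label{SimpleEq}
|S| \leq (k_0e)^m.
\end{equation}
For $S = A_a$ with $a \geq 7$ we have $e = g(a)$, so \eqref{SimpleEq} bounds $a$. Suppose that $S$ is classical with natural module $\F_q^a$, where $a \geq 9$. A Sylow subgroup in the defining characteristic has order at least $q^{a(a-2)/4}$. The inner-diagonal automorphisms lie in $\mathrm{PGL}_a(\F_q)$ and have index at most $2\log_2(q)$ in $\Aut(S)$, so $e \leq q^{a+2}$. Again \eqref{SimpleEq} bounds $a$. Thus $S$ has bounded order or is of Lie type of bounded Lie rank. In both cases it has a faithful irreducible representation of bounded degree over some $\Fb_\ell$.

Let $N$ be the third derived subgroup of $G(k_0)$, which has finite index by FAb. The image of $G(k_0)$ in $H$ lies in $\Aut(S)^k$, so by (F4) the image of $N$ is a normal subgroup of $H$ contained in $V$. If it is trivial, then $|H|$ is bounded and we are done. Otherwise it equals $V$, so $N$ maps onto $S$. Lemma \ref{RigidLem}, applied to $N$, shows that $S$ has a faithful representation of bounded degree over $\F_\ell$. The same is then true of $V$, and of $H$ because $[H:V] \leq [G:N]$.
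\end{proof}

A nonabelian simple section of a finite group is a section of a chief factor. So Lemma \ref{NonabLem} and Proposition \ref{GLProp} give the following.

\begin{corollary} \label{SectionCor}
A nonabelian simple section of a finite quotient of $G$ either has bounded order, or is of Lie type in a characteristic $\ell \geq 11$ and has order at most $\ell^{c_1^2}$.
\end{corollary}

\begin{lemma} \label{AffineLem}
There is a constant $c_2$ such that if $V \rtimes H$ is a finite quotient of $G$, with $V$ a faithful irreducible $\F_pH$-module, then $H$ embeds in $\GL_{c_2}(\Fb_p)$.
\end{lemma}

\begin{proof}
Take a system of imprimitivity $V = W_1 \oplus \cdots \oplus W_k$ with $k \geq 1$ maximal, and let $H_1$ be the group induced on $W := W_1$ by its stabilizer. Then $H \leq H_1 \wr S_k$, and $H_1$ is a primitive linear group. By Clifford's theorem, every normal subgroup of $H_1$ acts homogeneously on $W$.

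Let $Z$ be a maximal abelian normal subgroup of $H_1$. Its $\F_p$-span in $\mathrm{End}(W)$ is a field $\F_q$. Put
\[
a := \dim_{\F_q}(W), \qquad \lambda := 1 + \log_2(a), \qquad C := C_{H_1}(Z) \leq \GL_a(\F_q).
\]
The group $H_1/C$ embeds in $\mathrm{Gal}(\F_q/\F_p)$, and every abelian normal subgroup of $H_1$ contained in $C$ lies in $Z$. We claim that
\begin{equation} \label{PrimEq}
|H_1| \leq q^{O(\lambda^2)}.
\end{equation}

Let $F$ be the Fitting subgroup of $C$. Its center is $Z$. If $F$ had class $j \geq 3$, then $\gamma_{j-1}(F)$ would be abelian and not central, which is impossible. So $F' \leq Z$. Each $x \in F$ is therefore an eigenvector for the conjugation action of $F$ on $\mathrm{End}_{\F_q}(W)$, with character $y \mapsto [x,y]$. Distinct cosets of $Z$ give distinct characters, so $[F:Z] \leq a^2$. Thus $F$ is generated by $Z$ and at most $2\log_2(a)$ further elements. Each of these has at most $a^3$ conjugates under $C$, since a coset of $Z$ contains at most $a$ elements of a given determinant. Hence
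\begin{equation} \label{FitEq}
[C:C_C(F)] \leq a^{6\log_2(a)} \leq q^{6\lambda^2}.
\end{equation}

Let $E = T_1 \cdots T_t$ be the product of the components of $C$. As $W$ is a faithful homogeneous $\F_pE$-module, its irreducible constituents over $\Fb_p$ are Galois conjugate, and thus all faithful. So $E$ has a faithful irreducible representation over $\Fb_p$ of degree at most $a$. This is a tensor product of nontrivial representations of the $T_i$, whence $t \leq \log_2(a)$. If $T_i$ is of Lie type in characteristic $\ell \geq 11$, then $\ell = p$ or, by (F3), $\ell \leq 2a+1$. Corollary \ref{SectionCor} now gives $|T_i/Z(T_i)| \leq q^{O(\lambda)}$ for all $i$. Since $E$ is perfect, $\Aut(E)$ embeds in $\Aut(E/Z(E))$, so
\begin{equation} \label{LayerEq}
[C:C_C(E)] \leq t!\prod_{i=1}^t |T_i/Z(T_i)|^2 \leq q^{O(\lambda^2)}.
\end{equation}
The generalized Fitting subgroup $FE$ contains its centralizer in $C$, so $C_C(F) \cap C_C(E) = Z(FE) = Z$. Both $|Z|$ and $[H_1:C]$ are at most $q$, so \eqref{PrimEq} follows from \eqref{FitEq} and \eqref{LayerEq}.

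The elements of $V \rtimes H$ have order at most $p\,g(k)|H_1|$, and $|V| = q^{ak}$. Proposition \ref{CountProp} and \eqref{PrimEq} yield
\begin{equation}
ak \leq m\big(1 + \log_2(g(k)) + O(\lambda^2)\big).
\end{equation}
The right hand side is $o(ak)$ as $ak \to \infty$, so $a$ and $k$ are bounded. Finally, $H_1/C$ is an abelian quotient of a subgroup of index $k$ in $G$, so its order is bounded by FAb. Inducing from $C$, we obtain a faithful representation of bounded degree over $\Fb_p$ for $H_1$, and hence for $H_1 \wr S_k$.
\end{proof}

\begin{lemma} \label{TopLem}
There is a constant $c$ with the following property. Let $Q$ be a finite quotient of $G$, and let $F$ be its Fitting subgroup. Then there are a finite set $\Sigma$ of primes $\ell \geq 11$ and pairwise commuting normal subgroups $E_\ell \lhd Q/F$, for $\ell \in \Sigma$, such that:
\begin{enumerate}
\item[(i)] the product of the $E_\ell$ has index at most $c$ in $Q/F$;
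\item[(ii)] $E_\ell$ is a section of $\GL_c(\F_\ell)$;
\item[(iii)] $E_\ell$ is a perfect central extension of a direct product of at most $c^2$ simple groups of Lie type in characteristic $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a prime $p$, let $N_p$ be the intersection of the kernels of the irreducible representations of $G$ over $\Fb_p$ of degree at most $\max(c_1,c_2)$. Then $G/N_p$ has no nontrivial normal $p$-subgroup. By Lemma \ref{RigidLem}, it embeds in $\GL_{c_3}(\F_p)$ with $c_3$ independent of $p$.

Let $Q_M$ be the quotient of $Q$ by the core of a maximal subgroup $M$, let $V$ be a minimal normal subgroup of $Q_M$, and put $H := G/C_G(V)$. If $V$ is abelian, then $Q_M \cong V \rtimes H$. So by Lemmas \ref{NonabLem} and \ref{AffineLem}, there is a prime $p$ such that $H$ has a faithful representation of degree at most $\max(c_1,c_2)$ over $\Fb_p$ and has no nontrivial normal $p$-subgroup. As $N_p$ acts trivially on the composition factors of this representation, $N_p \leq C_G(V)$.

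Consequently, for some finite set of primes $\Sigma_0$, the image $N$ of $\bigcap_{p \in \Sigma_0}N_p$ in $Q$ centralizes the socle of every $Q_M$. In a primitive permutation group the centralizer of the socle is abelian. Thus $N' \leq \Phi(Q)$, and $N$ is nilpotent by Gasch\"utz's theorem. It follows that $Q/F$ is a quotient of $G/\bigcap_{p \in \Sigma_0}N_p$.

Apply (F2) to $\Gamma := G/N_p$. Here $\Gamma_3 = 1$, and $\Gamma$ permutes the weight spaces of the diagonalizable group $\Gamma_2$, so $[\Gamma:C_\Gamma(\Gamma_2)] \leq c_3!$. Set
\[
G_0 := G\big(\max(J(c_3),c_3!)\big) \cap N_2 \cap N_3 \cap N_5 \cap N_7.
\]
The image of $G_0$ in $\Gamma$ is a normal subgroup which lies in $\Gamma_1$ and centralizes $\Gamma_2$. It is therefore a central extension of a (possibly empty) product of simple groups of Lie type in characteristic $p$. The image $Y_p$ of $G_0'$ is a perfect central extension of the same product, and $Y_p = 1$ for $p \leq 7$.

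By (F4), no two of the $Y_p$ have a common simple quotient. So by Goursat's lemma, the image of $G_0'$ in $\prod_{p \in \Sigma_0}G/N_p$ is all of $\prod_{p \in \Sigma_0}Y_p$. Let $\Sigma := \Sigma_0 \setminus \{2,3,5,7\}$, and let $E_\ell$ be the image of $Y_\ell$ in $Q/F$. The index $[G:G_0']$ is finite by FAb, and we take $c := \max(c_3,[G:G_0'])$. The number of simple factors in (iii) is at most $c^2$ since each has order divisible by $\ell$.
\end{proof}

Keep this notation, and let $B_\ell$ be the preimage of $E_\ell$ in $Q$. As $F$ centralizes the chief factors of $Q$, the groups $E_\ell$ act on them. The next lemma controls this action on all chief factors inside $F$, including those in the Frattini subgroup.

\begin{lemma} \label{CrossLem}
There is a constant $\ell_0$ such that if $\ell \in \Sigma$ exceeds $\ell_0$ and $p \neq \ell$ is a prime, then $E_\ell$ acts trivially on every chief factor of $Q$ of $p$-power order inside $F$.
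\end{lemma}

\begin{proof}
Choose $\ell_0$ so that for all real $P > \ell_0$,
\begin{equation} \label{EllEq}
\sqrt{P} > m\big(1 + \log_2(c) + c^2 + c^2\log_2(P)\big).
\end{equation}
Suppose that the assertion fails for a prime $p$. Take a chief series of $Q$ passing through $F$ and through the Hall $p'$-subgroup of $F$. Let $V$ be the highest factor between these two on which some $E_\ell$ with $\ell > \ell_0$ and $\ell \neq p$ acts nontrivially, and fix such an $\ell$. Factor out the part of the series below $V$, keeping the same names for the images. Now $V$ is a minimal normal subgroup of $Q$, the group $F$ is a $p$-group, and $Q/F$ is unchanged.

Let $\pi$ be the set of $r \in \Sigma \setminus \{p\}$ for which $E_r$ acts nontrivially on $V$, and put $P := \prod_{r \in \pi}r > \ell_0$. For $r \in \pi$, the normal subgroup $E_r$ fixes no nonzero vector of $V$, and hence none of $V \otimes \Fb_p$. An irreducible submodule of $V \otimes \Fb_p$ for the direct product of these $E_r$ is thus a tensor product of nontrivial modules. By (F3),
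\begin{equation} \label{DimEq}
\dim_{\F_p}(V) \geq \prod_{r \in \pi}\frac{r-1}{2} \geq \sqrt{P}.
\end{equation}

Define $K \lhd Q$ by $K/V = (B_\ell/V)^{(\infty)}$. By the choice of $V$, Proposition \ref{LiftProp} applies to $B_\ell/V$, giving $KF = B_\ell$ and $[K,F] \leq V$. In particular $K$ acts nontrivially on $V$, so $C_V(K) = 1$ and $V$ embeds in $Q/C_Q(K)$.

Let $A \lhd Q$ be the product of $F$ and the $B_r$ with $r \in \Sigma \setminus (\pi \cup \{p\})$. Then $[Q:A] \leq c(pP)^{c^2}$, and $A$ centralizes $V$. Also $[A,K] \leq F$, so $[A,K,K] \leq V$. Since $K/V$ is perfect, the three subgroups lemma shows that $A$ centralizes $K/V$. For $y \in A$ and $x \in K$ we thus have $x^y = xv$ with $v \in V$, and then $x^{y^p} = xv^p = x$. So the elements of $Q/C_Q(K)$ have order at most $p[Q:A]$, and Proposition \ref{CountProp} gives
\begin{equation}
p^{\sqrt{P}} \stackrel{\eqref{DimEq}}{\leq} |V| \leq |Q/C_Q(K)| \leq \big(pc(pP)^{c^2}\big)^m.
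\end{equation}
Taking logarithms to the base $p$, we contradict \eqref{EllEq}.
\end{proof}

\section{Upper bound}

We now show that the rank of a subgroup of a finite quotient is governed by the number of groups $E_\ell$ that it fails to cover.

\begin{proposition} \label{UpperProp}
Let $G$ be a boundedly generated group with FAb, let $Q$ be a finite quotient of $G$, let $n \geq 3$, and let $L \leq Q$ have index at most $n$. Then $d(L) = O(\log(n)/\log\log(n))$, where the implied constant depends only on $G$.
\end{proposition}

\begin{proof}
Use the notation of Section \ref{SecFQ}, increasing $\ell_0$ so that $\ell_0 \geq J(c)$. Put $\overline{L} := LF/F$ and
\[
\pi := \{\ell \in \Sigma : \ell > \ell_0, \ E_\ell \not\leq \overline{L}\}, \qquad
\rho := \{\ell \in \Sigma : \ell > \ell_0, \ E_\ell \leq \overline{L}\}.
\]
With $w := |\pi|$, it suffices to prove that
\begin{equation} \label{GoalEq}
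w! \leq n, \qquad d(L) = O(w+1).
\end{equation}

Let $M$ be the preimage of $\overline{L}$ in the external direct product $\prod_{\ell \in \pi}E_\ell$ under the multiplication map. Its index is at most $n$. Let $M_\ell$ be its projection to $E_\ell$. If $M_\ell = E_\ell$, then $M \cap E_\ell$ is a proper normal subgroup of $E_\ell$, and by Goursat's lemma $E_\ell/(M \cap E_\ell)$ is a section of the product of the other factors. A simple group of Lie type in characteristic $\ell > J(c)$ is then a section of some $\GL_c(\F_r)$ with $r \neq \ell$, contrary to Proposition \ref{GLProp} and (F4). So $M_\ell \neq E_\ell$. Every nontrivial quotient of $E_\ell$ has order divisible by $\ell$, so the action on the cosets of $M_\ell$ shows that $[E_\ell:M_\ell] \geq \ell$. Hence $n \geq \prod_{\ell \in \pi}\ell \geq w!$.

Next, let $E$ be the product in $Q/F$ of the $E_\ell$ with $\ell \in \rho$. It is a perfect central extension of a product of simple groups, each occurring at most $c^2$ times. A product of pairwise nonisomorphic nonabelian simple groups has rank at most $2$, and the center of a perfect group lies in its Frattini subgroup, so $d(E) \leq 2c^2$. By Lemma \ref{TopLem} and Proposition \ref{GLProp}, $(Q/F)/E$ has subgroup rank $O(w+1)$. Thus $d(\overline{L}) = O(w+1)$, and there is a subgroup $X \leq L$ with
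\begin{equation} \label{XEq}
L = X(L \cap F), \qquad d(X) = O(w+1).
\end{equation}

Let $F_p$ be the Sylow $p$-subgroup of $F$. We claim that there is some $s = O(w+1)$, independent of $p$, and that there are $y_{p,1}, \dots, y_{p,s}$ such that
\begin{equation} \label{ClaimEq}
L \cap F_p = \langle X \cap F_p, \ y_{p,1}, \dots, y_{p,s} \rangle.
\end{equation}
Granting this, put $y_i := \prod_p y_{p,i}$. Each $y_{p,i}$ is a power of $y_i$, so by \eqref{XEq} we have $L = \langle X, y_1, \dots, y_s \rangle$, and \eqref{GoalEq} follows.

To prove the claim, fix $p$ and factor out the Hall $p'$-subgroup of $F$. The images of $L$ and $X$ meet the image of $F$ exactly in the (isomorphic) images of $L \cap F_p$ and $X \cap F_p$. So we may keep the same names and assume that $F = F_p$. For $\ell \in (\pi \cup \rho) \setminus \{p\}$ put $K_\ell := B_\ell^{(\infty)} \lhd Q$. By Lemma \ref{CrossLem} and Proposition \ref{LiftProp}, we have $K_\ell F = B_\ell$ and $[K_\ell,F] = 1$. If $\ell \in \rho$, then $(X \cap B_\ell)F = B_\ell$, so the same proposition gives $K_\ell \leq X$.

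Each $K_\ell$ is a perfect central extension of $E_\ell$, and hence of a product of at most $c^2$ simple groups. Its center is a quotient of the Schur multiplier of this product, so has rank at most $2c^2$ by (F4). By Proposition \ref{GLProp}, $\rk(K_\ell)$ is bounded. Set
\[
K := \prod_{\ell \in \rho \setminus \{p\}}K_\ell \leq X, \qquad K^* := K\prod_{\ell \in \pi \setminus \{p\}}K_\ell,
\]
so that $\rk(K^*/K) = O(w)$. The $p$-subgroup $FK^*/K^*$ of $Q/K^*$ has index at most
\[
c\,p^{c^2}\prod_{\ell \leq \ell_0}\ell^{c^2} \leq p^b
\]
with $b$ bounded, so its subgroup rank is bounded by Proposition \ref{PRankProp}. Therefore
\begin{equation}
\rk\big(F/(F \cap K)\big) \leq \rk(FK^*/K^*) + \rk(K^*/K) = O(w+1).
\end{equation}
Since $F \cap K \leq X \cap F \leq L \cap F$, this proves \eqref{ClaimEq}.
\end{proof}

The upper bound in Theorem \ref{ThirdThm} is the case $K = 1$ of the following.

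\begin{corollary} \label{UpperCor}
Let $G$ be an $m$-boundedly generated group, and let $K \lhd G$ be such that $\rk(K)$ is finite and $G/K$ has FAb. Then \eqref{ThirdEq} holds for some $C$.
\end{corollary}

\begin{proof}
Let $L \leq G$ have index at most $n$. Take $U \leq L$ as in Theorem \ref{FirstThm}, and let $N$ be its normal core in $G$. Then
\[
d(L) \stackrel{\eqref{RankEq}}{\leq} m + d(L/N) \leq m + \rk(K) + d(LK/NK).
\]
Apply Proposition \ref{UpperProp} to the finite quotient $G/NK$ of $G/K$.
\end{proof}

\section{Lower bounds} \label{SecLB}

Our examples for Theorem \ref{SecondThm} are metabelian, like the profinite example of \cite[Proposition 3.5]{ALP}. In order not to waste a cyclic factor, we need a multiplicative subgroup of a finite field whose $(m-1)$-fold sumset is the whole field, and whose order is within a constant factor of the least that counting allows.

\begin{proof}[Proof of Theorem \ref{SecondThm}]
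Put $k := m-1 \geq 2$, and let $f$ be the integer with
\begin{equation} \label{fEq}
f \equiv 1 \pmod{k}, \qquad \log_2(n) - 2k < f \leq \log_2(n) - k.
\end{equation}
It is positive since $n \geq 4^k$. In the field $V := \F_{2^{fk}}$ consider the cyclic group
\[
Z := \F_{2^f}^* \cdot \F_{2^k}^* = \langle \zeta \rangle, \qquad |Z| \leq 2^{f+k} \leq n.
\]

We claim that every $v \in V$ is a sum of exactly $k$ elements of $Z$. As $f$ and $k$ are coprime, $V$ has a basis over $\F_{2^f}$ consisting of $k$ elements of $\F_{2^k}$. So a nonzero $v$ is a sum of at least one and at most $k$ elements of $Z$, and so is $0 = 1+1$. Fix $\omega \in \F_{2^k} \setminus \{0,1\}$. Replacing a summand $z$ by $z\omega + z(1+\omega)$ increases the number of summands by one, and the claim follows.

Let $T = \langle t \rangle$ be infinite cyclic, and let $G := V \rtimes T$ with $tvt^{-1} = \zeta v$. This group is infinite and virtually cyclic, so it is residually finite. Write $u$ for the element $1 \in V$, viewed in $G$. If $v = \zeta^{b_1} + \dots + \zeta^{b_k}$ and $b \in \mathbb{Z}$, then
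\[
vt^b = (t^{b_1}ut^{-b_1}) \cdots (t^{b_k}ut^{-b_k})t^b \in (Tu)^kT.
\]
By the claim, $G = (Tu)^kT$, and therefore
\begin{equation}
G = Gu^{-k} = T \cdot (uTu^{-1}) \cdots (u^kTu^{-k})
\end{equation}
is a product of $k+1 = m$ cyclic subgroups. The subgroup $L := V \times \langle t^{|Z|} \rangle$ is normal of index $|Z| \leq n$, and
\[
d(L) \geq d(V) = fk \stackrel{\eqref{fEq}}{\geq} k\log_2(n) - 2k^2. \qedhere
\]
\end{proof}

By \eqref{RankEq}, a finite index subgroup $U$ of this $L$ with $d(U) \leq m$ satisfies $[L:U] \geq 2^{fk-m} \geq 2^{-k^2-m}[G:L]^{m-1}$. So the bound on $[G:U]$ in Theorem \ref{FirstThm} is sharp up to a factor depending on $m$.

The restriction $m \geq 3$ is necessary. In a finite product of two cyclic groups, each Sylow subgroup is again such a product (see \cite[VI.4.6]{H}), so its subgroup rank is at most an absolute constant $r$ by Proposition \ref{PRankProp}. A finite group whose Sylow subgroups have rank at most $r$ has rank at most $r+1$ (see \cite{Gu} and \cite{Lu}). By Theorem \ref{FirstThm} and \eqref{RankEq}, we get $r_G(n) \leq r+3$ for every $2$-boundedly generated $G$.

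It remains to prove \eqref{ThirdLowEq}. We carry the example of \cite[Section 4]{Sh} over to an arbitrary group by strong approximation.

\begin{proof}[Proof of the lower bound in Theorem \ref{ThirdThm}]
By \cite[Corollary 1.6]{PS}, an infinite residually finite boundedly generated group has an infinite linear quotient in characteristic $0$. By FAb, this quotient of $G$ is not virtually solvable. The strong approximation theorem for finitely generated linear groups in characteristic $0$ which are not virtually solvable (see \cite[Window 9]{LS}) then provides a finite index subgroup $G_1 \leq G$ and a nontrivial simply connected semisimple algebraic group $\mathbf{S} \leq \GL_a$ over $\mathbb{Q}$, such that $G_1$ maps onto $\prod_p \mathbf{S}(\F_p)$ whenever $p$ runs over a finite set of sufficiently large primes. For large $p$ the group $\mathbf{S}(\F_p)$ has even order.

Let $p_1, \dots, p_r$ be the first $r$ of these primes, and choose an involution in each $\mathbf{S}(\F_{p_i})$. The involutions generate a copy of $(\mathbb{Z}/2\mathbb{Z})^r$, whose preimage $L \leq G_1$ has rank at least $r$. For large $r$ we have $p_r \leq r^2$ and
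\[
[G:L] \leq [G:G_1]\,r^{2a^2r} \leq r^{3a^2r}.
\]
For large $n$, the choice $r := \lfloor \log(n)/(3a^2\log\log(n)) \rfloor$ makes this at most $n$, so $r_G(n) \geq r$. The remaining values of $n$ are covered by increasing $C$.
\end{proof}

\end{document}
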